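\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Computable Dimension for Algebraic Fields]{The Complexity of Computable Dimension\\ for Algebraic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschfeldt, Kramer, Miller, and Shlapentokh proved that computable categoricity of algebraic fields is $\Pi^0_4$-complete. We determine exactly how computable dimension and relative computable categoricity can vary along a computable sequence of algebraic fields. In particular, having dimension $k$, for $1<k<\omega$, is complete for differences of $\Sigma^0_4$ sets, and having finite dimension is $\Sigma^0_5$-complete. Our fields are purely quadratic, which refutes one half of a conjecture of those authors. We also prove the other half: every computable finite-branching tree has computable dimension $1$ or $\omega$.
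\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two computable presentations of a single field need not be computably isomorphic. This discovery of Fr\"ohlich and Shepherdson \cite{FS56} leads one to ask how many essentially different presentations a field can have, and how hard it is to count them.

\begin{definition}
The \emph{computable dimension} of a computable structure $\mathcal A$ is the number of its computable copies up to computable isomorphism. If this number is $1$, then $\mathcal A$ is \emph{computably categorical}. It is \emph{relatively computably categorical} if each copy $\mathcal B$ with domain $\omega$ computes an isomorphism between $\mathcal A$ and $\mathcal B$.
\end{definition}

Goncharov \cite{G80} showed that each of $1,2,\ldots,\omega$ is the computable dimension of some structure. For arbitrary structures, computable categoricity is $\Pi^1_1$-complete \cite{DKLLMT15}, while relative computable categoricity is only $\Sigma^0_3$ (see \cite{DKLT13}). Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS18} coded arbitrary graphs into fields in a way that preserves computable dimension, but their fields have infinite transcendence degree.

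Algebraic fields behave differently. Miller \cite{M09} studied the degrees of their isomorphisms, and Miller and Shlapentokh \cite{MS15} characterized computable categoricity for those with a splitting algorithm. The work closest to ours is that of Hirschfeldt, Kramer, Miller, and Shlapentokh \cite{HKMS15}. They built a computably categorical algebraic field that is not relatively computably categorical, and proved that computable categoricity of algebraic fields is $\Pi^0_4$-complete. Melnikov and Ng later obtained the same two results for torsion abelian groups \cite{MN18}, and have recently shown that every computable abelian group has dimension $1$ or $\omega$ \cite{MN26}. The corresponding dichotomy for algebraic fields is sometimes attributed to \cite{HKMS15} (see \cite[\S1.1]{MN26}), but \cite[\S6]{HKMS15} leaves it open. It is conjectured there for two classes: the finite-branching trees, and the \emph{purely quadratic} fields, meaning the algebraic extensions of $\Q$ whose finitely generated subfields all have degree a power of $2$.

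Our main result, Theorem \ref{thm:main}, extends the $\Pi^0_4$-completeness theorem to all dimensions at once. Given a uniformly computable sequence of algebraic fields $F_n$, let $D(n)$ be the computable dimension of $F_n$, and let $R$ be the set of those $n$ for which $F_n$ is relatively computably categorical. Then the relation $D(n)\leq k$ is $\Pi^0_4$, the set $R$ is $\Sigma^0_3$, and $D=1$ on $R$. We prove that \emph{every pair $(D,R)$ satisfying these three conditions arises from a sequence of purely quadratic fields}. The two results of \cite{HKMS15} mentioned above follow from the case where $R=\emptyset$ and $D$ takes only the values $1$ and $\omega$. Other cases give the exact complexity of each individual dimension, and show that finite dimension is $\Sigma^0_5$-complete (Corollary \ref{cor:index}). The conjecture thus fails for purely quadratic fields. For finite-branching trees it is true, as we show in Theorem \ref{thm:trees}. This separates two classes for which Steiner \cite{S13} had found closely parallel categoricity results.

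Several devices come from earlier work. Distinguishing conjugates by adjoining roots as ``tags'' is the method of \cite{M09} and \cite{HKMS15}. The overlapping generations in Section \ref{sec:complexity} adapt the pairs of tags in \cite[Theorem 4.1]{HKMS15}. In Section \ref{sec:linear}, one fixed part of the structure may take part in infinitely many moves, in the spirit of Goncharov's constructions of finite dimension \cite{G80}. The priority argument in Section \ref{sec:trees} is modeled on his theorem that two copies which are $\Delta^0_2$-isomorphic but not computably isomorphic force infinite dimension \cite{G82}.

\section{Useful Results on Algebraic Fields}
\label{sec:fields}

We fix a computable algebraic closure of $\Q$. Each of its c.e.\ subfields is regarded as a computable field, by pulling back along an enumeration, and similarly relative to an oracle. We need three known facts.

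\begin{lemma}
\label{lemma:known}
\mbox{}
\begin{enumerate}
\item An embedding between isomorphic algebraic fields is onto \textup{(\cite[Lemma 2.10]{M09}; \cite[Corollary 2.2]{HKMS15})}.
\item The set of indices of computable algebraic fields is $\Pi^0_2$, as is the isomorphism relation on it \textup{\cite[Proposition 5.1]{HKMS15}}.
\item In a relatively computably categorical algebraic field, the relation of lying in the same orbit under automorphisms is c.e.\ \textup{\cite[Theorems 3.4 and 3.5]{HKMS15}}.
\end{enumerate}
\end{lemma}

The next definition will let us separate the field theory from the priority arguments. All finite objects in it are given by complete tables.

\begin{definition}
A \emph{pattern} consists of
\begin{itemize}
\item a computable sequence of finite $2$-groups $G_s$ and surjective homomorphisms $G_{s+1}\to G_s$;
\item a computable sequence of disjoint finite sets $X_s\subseteq\omega$, with an action of $G_s$ on $X_s$; and
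\item a c.e.\ subset $S$ of $X=\bigcup_s X_s$.
\end{itemize}
The group $G=\varprojlim G_s$ acts on $X$. An element $g\in G$ is \emph{computable} if the sequence of its images $g_s\in G_s$ is computable. The sets $gS$, for arbitrary $g\in G$, are the \emph{translates} of $S$. Two c.e.\ translates are \emph{equivalent} if a computable element of $G$ carries one onto the other.
\end{definition}

\begin{proposition}
\label{prop:coding}
From a pattern one can uniformly build a computable purely quadratic field $F$ with the following properties.
\begin{enumerate}
\item The computable dimension of $F$ is the number of equivalence classes of c.e.\ translates of $S$.
\item If, for every oracle $O$, every $O$-c.e.\ translate is carried onto $S$ by an $O$-computable element of $G$, then $F$ is relatively computably categorical.
\item If $F$ is relatively computably categorical, then $\{\la s,g_s\ra: s\in\omega,\ g\in G,\ gS=S\}$ is c.e.
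\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_s^*$ be $X_s$ together with a new point $*_s$ fixed by $G_s$. For $C\subseteq X$, write $C^*=C\cup\{*_s:s\in\omega\}$. We build finite Galois extensions $N_s$ of $\Q$, starting with $N_0=\Q$.

Given $N_s$, find a Galois extension $M_s/\Q$ with group $G_s$ such that $M_s\cap N_s=\Q$. To see that one exists, recall Shafarevich's theorem that every finite solvable group is a Galois group over $\Q$ \cite[Theorem 9.6.1]{NSW08}. Applied to $G_s^m$, it gives $m$ extensions with group $G_s$, any two of which meet in $\Q$. For large $m$, two of these have the same intersection with $N_s$, and that intersection must be $\Q$. Put $K_s=M_0\cdots M_s$. The earlier $M_i$ will all lie in $N_s$, so
\[ \Gamma_s=\Gal(K_s/\Q)=G_0\times\cdots\times G_s. \]

Next, find nonzero $\theta_x\in K_s$, for $x\in X_s^*$, such that the $n_s=|\Gamma_s|\cdot|X_s^*|$ elements $\gamma\theta_x$, with $\gamma\in\Gamma_s$, are multiplicatively independent modulo squares in $N_sM_s$. For existence, use the Chebotarev Density Theorem to choose distinct rational primes $\ell_x$ that split completely in $N_sM_s$, and choose a prime $\mathfrak p_x$ of $K_s$ over each $\ell_x$. By the Chinese Remainder Theorem, we may give $\theta_x$ valuation $1$ at $\mathfrak p_x$ and valuation $0$ at all other primes over the chosen rational primes. A product of distinct members of our family that includes $\gamma\theta_x$ then has valuation $1$ at $\gamma\mathfrak p_x$. This prime is unramified in $N_sM_s$, so the product is not a square there.

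Let $N_{s+1}$ be generated over $N_sM_s$ by the square roots of these $n_s$ elements. The conditions on $M_s$ and on the $\theta_x$ are decidable, so all choices can be made by search. Each $[N_s:\Q]$ is a power of $2$, and counting degrees gives $[N_{s+1}:K_s]=2^{n_0+\cdots+n_s}$. Hence the elements $\gamma\theta_x$ from all steps together are independent modulo squares in $K=\bigcup_sK_s$.

Identify $G_s$ with the subgroup of compatible sequences in $\Gamma_s$. Then $G$ becomes a subgroup of $\Gal(K/\Q)$. For $C\subseteq X$, define
\[ F_C=K\bigl(\sqrt{\gamma\theta_x}\ :\ s\in\omega,\ x\in X_s^*,\ \gamma\in G_s,\ \gamma x\in C^*\bigr), \]
and let $F=F_S$. This is a computable purely quadratic field. By independence and Kummer theory, for $x\in X_s^*$ and $\gamma\in\Gamma_s$ we have
\begin{equation}
\label{eq:square}
\gamma\theta_x\text{ is a square in }F_C\iff \gamma\in G_s\text{ and }\gamma x\in C^*.
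\end{equation}

An isomorphism $F_C\to F_{C'}$ restricts to an automorphism $g$ of the normal extension $K$. Applying \eqref{eq:square} to the points $*_s$ shows that $g\in G$, and applying it to the points of $X$ shows that $gC=C'$. Conversely, any $g\in G$ with $gC=C'$ carries the radicands defining $F_C$ onto those defining $F_{C'}$. By independence, every choice of images for their square roots extends $g$ to an isomorphism. So we can compute such an extension from $g$ and enumerations of $C$ and $C'$.

Now let $E$ be an $O$-computable field, and let $\psi:F\to E$ be an isomorphism. The embeddings of $K_s$ into $E$ are the maps $\psi\gamma$ with $\gamma\in\Gamma_s$. Those sending $\theta_{*_s}$ to a square are exactly those with $\gamma\in G_s$, and each of them extends to an embedding of $K_{s+1}$ of the same kind. By successive searches we therefore obtain an $O$-computable embedding $\iota:K\to E$ of the form $\psi g^{-1}$, with $g\in G$. By \eqref{eq:square},
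\[ C=\{x\in X:\iota(\theta_x)\text{ is a square in }E\}=gS, \]
so $C$ is an $O$-c.e.\ translate. The map $\iota$ sends each radicand defining $F_C$ to a square, and hence extends to an $O$-computable embedding $F_C\to E$. This is onto, by Lemma \ref{lemma:known}(1).

The last two paragraphs prove (1) and (2). For (3), compute a primitive generator $z_s$ of $K_s$. An element $\gamma\in G_s$ is the image of some $g$ with $gS=S$ exactly when $z_s$ and $\gamma z_s$ lie in the same orbit of $F$. Now apply Lemma \ref{lemma:known}(3).
\end{proof}

\section{Systems of Linear Equations}
\label{sec:linear}

Let $V$ be the vector space over $\F_2$ with basis $\xi_0,\xi_1,\ldots$. We call the basis vectors \emph{variables}. Given vectors $v_0,v_1,\ldots$ and an $\F_2$-valued function $c$, a \emph{solution of $c$ on a set $L\subseteq\omega$} is a linear map $x:V\to\F_2$ with $x(v_t)=c(t)$ for all $t\in L$. Notice that $c$ is solvable on $L$ whenever it is solvable on each finite subset of $L$.

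We will build systems for which, modulo the computably solvable functions, there is exactly one nonzero solvable computable function $c$. We also need to be able to switch this behavior off by a $\Sigma^0_3$ condition.

\begin{theorem}
\label{thm:linear}
Let $\sqsubset$ be a computable strict partial order on $\omega$, and let $Z$ be a $\Pi^0_3$ set closed downward under $\sqsubset$. Uniformly in these data, there are a computable sequence of vectors $v_t$ not involving $\xi_0$, a computable function $b:\omega\to\F_2$, and uniformly co-c.e.\ sets $L_z$ such that the following hold for all $z$.
\begin{enumerate}
\item The function $b$ is solvable on $L_z$, and $L_z\subseteq L_y$ whenever $y\sqsubset z$.
\item If $z\notin Z$, then $L_z$ is finite.
\item If $z\in Z$, then $b$ has no computable solution on $L_z$.
\item If $z\in Z$, and $c:\omega\to\F_2$ is computable and solvable on $L_z$, then $c$ or $c+b$ has a computable solution on $L_z$.
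\end{enumerate}
\end{theorem}

\begin{proof}
Fix a computable $f$ such that $y\in Z$ if and only if every $W_{f(y,i)}$ is finite. We use a tree of strategies, with one level for each of the following tasks.
\begin{itemize}
\item A $\G_{y,i}$-node guesses whether $W_{f(y,i)}$ is infinite. Its outcomes are $\infty$ and $\mathrm{fin}$.
\item An $\R_e$-node ensures that $\xi_i\mapsto\varphi_e(i)$ does not solve $b$. It has one outcome.
\item A $\C_{e,z}$-node ensures (4) for $c=\varphi_e$. Its outcomes are $0$, $1$, and $w$. Outcome $j\in\{0,1\}$ predicts that $c=jb$ on almost all of $L_z$, while $w$ is a waiting outcome.
\end{itemize}
We write $\sigma o$ for the successor of $\sigma$ with outcome $o$, and count $\sigma$ among its own extensions. A node \emph{rejects} $z$ if it extends $\eta\infty$ for some $\G_{y,i}$-node $\eta$ with $y\sqsubseteq z$.

The indices $t$ are called \emph{tags}. They are created in increasing order, and $v_t$ and $b(t)$ are defined when $t$ is created. A tag is \emph{live} until it is \emph{killed}. Each live tag is \emph{owned} by a node, and ownership will pass only from a node to an extension of it. A live tag is \emph{$z$-live} if its owner does not reject $z$. Let $L$ be the set of tags never killed, and let $L_z$ be the set of tags that are $z$-live at all times after their creation. The sets $L_z$ are uniformly co-c.e.\ and are nested as required in (1).

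Here is the basic module. An $\R$-node needs a tag with $b(t)=1$ whose vector lies in a subspace of its choosing. A $\C$-node needs $c$ to be constant on such tags, but it learns $c(t)$ only after $t$ exists. So it collects two requests, one from below outcome $0$ and one from below outcome $1$. It ties them together with auxiliary tags, which force $c$ to take the same value on two candidate answers. It then answers the request that predicted this value.

To make this precise, call the root and the nodes $\tau0$ and $\tau1$, for $\C$-nodes $\tau$, \emph{ports}. The \emph{port of $\sigma$} is the longest port that $\sigma$ extends. A \emph{request} by $\sigma$ is a finite subspace $U\subseteq V$ of dimension at least $(|\sigma|+1)^2$. It is \emph{pending} at the port of $\sigma$ until it is answered or canceled. To \emph{answer} it is to give $\sigma$ a live tag $t$ with $v_t\in U\setminus\{0\}$ and $b(t)=1$. Making a request ends the stage, and no port will be visited while a request is pending there. So at most one request is pending at each port. To \emph{initialize} a node is to kill the tags, cancel the requests, and discard the variables and the progress of all its extensions.

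\medskip\noindent\emph{Construction.}
At stage $s$, first create a tag with $v_t=0$ and $b(t)=0$ and kill it, so that every number eventually becomes a tag. If a request is pending at the root, create a new tag to answer it. Then visit the root, and follow the outcomes chosen below until some node ends the stage or we reach length $s$.

A $\G_{y,i}$-node $\eta$ takes outcome $\infty$, and initializes $\eta\,\mathrm{fin}$, if $W_{f(y,i)}$ has grown since the previous visit to $\eta$. Otherwise it takes outcome $\mathrm{fin}$.

An $\R_e$-node $\alpha$ that holds no variables picks $(|\alpha|+1)^2+1$ variables, different from $\xi_0$ and never used before. At the first visit at which $\varphi_{e,s}(i)\in\{0,1\}$ for all of its variables $\xi_i$, it requests the kernel of $\xi_i\mapsto\varphi_e(i)$ on their span. It keeps the answer when it arrives. At all other visits it takes its only outcome.

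A $\C_{e,z}$-node $\tau$ that rejects $z$ always takes outcome $w$. Otherwise, let $T$ be the set of $z$-live tags owned by $\tau$ or by extensions of $\tau0$ or $\tau1$. The node \emph{checks} whether $\varphi_{e,s}$ is defined, $\{0,1\}$-valued, and solvable on $T$. If not, it takes outcome $w$. If so, it initializes $\tau w$ and kills every link $l\in T$ with $\varphi_e(l)=1$. (Links are defined in Step 1 below.) It then takes the least outcome $j\in\{0,1\}$ for which no request is pending at $\tau j$. If requests are pending at both ports, it instead performs the next step of the following cycle and ends the stage.
\begin{enumerate}
\item[1.] For $j=0,1$, choose a subspace $U_j$ of dimension $(|\tau|+2)^2$ within the request at $\tau j$. Choose an isomorphism $\iota:U_0\to U_1$. For each $u\in U_0$, create a tag $l_u$, owned by $\tau$, with vector $u+\iota u$ and $b(l_u)=0$. These tags are the \emph{links}.
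\item[2.] Request $\{u\in U_0: l_u\text{ is live}\}$.
\item[3.] By now $\tau$ has received an answer $t_0$, with vector $u$, say. Create a tag $t_1$, owned by $\tau$, with vector $\iota u$ and $b(t_1)=1$.
\item[4.] Let $j=\varphi_e(t_0)$. Answer the request at $\tau j$ with $t_j$, and kill all other tags owned by $\tau$. If $j=0$, initialize $\tau1$. The next step will again be Step 1.
\end{enumerate}

\medskip\noindent\emph{Verification.}
Unless $\tau$ is initialized, both requests remain pending throughout its cycle, since neither $\tau0$ nor $\tau1$ is visited. We must see that Step 2 makes a legal request. Say that a $\C_{e',z'}$-node $\rho$ \emph{watches} $\tau$ if $\tau$ does not reject $z'$, and $\tau$ equals $\rho$ or extends $\rho0$ or $\rho1$. There are at most $|\tau|+1$ watchers. Whenever $\tau$ performs a step, each of them has had a successful check in that stage.

At the first successful check by $\rho$ after Step 1, the map $u\mapsto\varphi_{e'}(l_u)$ is linear on the subspace indexing the live links, because $\varphi_{e'}$ is solvable on those links. So $\rho$ replaces this subspace by one of codimension at most $1$, and its later checks remove nothing more. The request in Step 2 is therefore a subspace of dimension at least $(|\tau|+2)^2-(|\tau|+1)\geq(|\tau|+1)^2$. We have also shown the following.
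\begin{enumerate}
\item[$(*)$] A link of $\tau$ that is live at Step 2 has value $0$ under the function of every watcher of $\tau$. It remains live until Step 4 or the initialization of $\tau$.
\end{enumerate}

At a given moment, let $V_\sigma$ be the span of the variables held by extensions of $\sigma$. Let $E_\sigma$ be the span of the vectors of the live tags owned by extensions of $\sigma$.

\begin{lemma}
\label{lemma:indep}
At each moment between actions, and for each $\sigma$, we have $E_\sigma\subseteq V_\sigma$, and $b$ is solvable on the live tags owned by extensions of $\sigma$. If $U$ is the pending request of an extension of $\sigma$ with the same port as $\sigma$, then $U\subseteq V_\sigma$ and $U\cap E_\sigma=0$.
\end{lemma}

\begin{proof}
The claims are trivial for sufficiently long $\sigma$, so assume them for the successors of $\sigma$. The space $V_\sigma$ is the direct sum of the spaces $V_{\sigma o}$ and the span of the variables held by $\sigma$ itself. This proves the claims if $\sigma$ has no tags and no request. It also proves them for an $\R$-node. Such a node owns at most one tag, with a nonzero vector in its own variables, and it owns none while its request is pending.

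The remaining case is that of a $\C$-node $\sigma$ in mid-cycle. By induction, $U_j\subseteq V_{\sigma j}$ and $U_j\cap E_{\sigma j}=0$, so the sum
\[ U_0+U_1+E_{\sigma0}+E_{\sigma1}+V_{\sigma w} \]
is direct. The tags of $\sigma$ have vectors in $U_0\oplus U_1$. Choose a linear $\chi:U_0\to\F_2$, with $\chi(v_{t_0})=1$ if $t_0$ has arrived. Then $u+\iota u'\mapsto\chi(u)+\chi(u')$ solves $b$ on these tags, and directness lets us combine it with the solutions for the successors. While the request of $\sigma$ is pending, $\sigma$ owns only links, and their span meets $U_0$ trivially. Any other request covered by the lemma comes from an extension of $\sigma w$, and we have $E_\sigma\cap V_{\sigma w}=E_{\sigma w}$.
\end{proof}

Applying the lemma at the root, we see that $b$ is solvable on every finite subset of $L$, and hence on $L$. This proves (1).

We next define the true path, beginning at the root. Each node on it will be visited infinitely often and initialized finitely often. Each successor off the path will be visited finitely often or initialized infinitely often. The choice of successor is clear at $\G$-nodes and $\R$-nodes. At a $\C$-node $\tau$ with only finitely many successful checks, we choose $\tau w$. Suppose there are infinitely many, so that $\tau w$ is initialized infinitely often. If $\tau0$ is visited infinitely often, we choose it. In this case every visit to $\tau1$ is followed by an initialization of $\tau1$, since the request then pending at $\tau0$ cannot remain pending forever. Otherwise, one request eventually stays pending at $\tau0$ forever, and we choose $\tau1$. This node is initialized only finitely often. It is visited infinitely often, because each sufficiently late request there is answered within four successful checks.

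\begin{lemma}
\label{lemma:almost}
If $\sigma$ is on the true path, then all but finitely many $t\in L$ are eventually owned by extensions of $\sigma$.
\end{lemma}

\begin{proof}
We use induction along the path. A given node owns a bounded number of tags at any time, so it keeps only finitely many forever. If one of its successors is initialized infinitely often, no extension of that successor ever owns a member of $L$. If a successor is visited finitely often, its extensions create or receive only finitely many tags.
\end{proof}

Since $Z$ is closed downward, some node on the true path rejects $z$ if and only if $z\notin Z$. So Lemma \ref{lemma:almost} gives (2).

From now on let $z\in Z$. Suppose that $x$ is a computable linear map, with $x(\xi_i)=\varphi_e(i)$. The $\R_e$-node on the true path makes a request after its last initialization. It is visited again, so it receives an answer $t$, which it keeps forever. Then $t\in L_z$ and $x(v_t)=0\neq b(t)$. This proves (3).

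For (4), let $c=\varphi_e$ be solvable on $L_z$, and let $\tau$ be the $\C_{e,z}$-node on the true path. Suppose that $\tau$ had only finitely many successful checks. After the last one, its set $T$ could gain at most one tag, namely an answer to $\tau$. So $T$ would stabilize at a finite subset of $L_z$, and a further check would succeed. Hence the true path passes through $\sigma=\tau j$ for some $j\in\{0,1\}$.

We claim that if $t\in T$ at a successful check by $\tau$, with $b(t)=1$ and with the owner of $t$ extending $\sigma$, then $c(t)=j$. We use induction on $t$, together with the relation
\begin{equation}
\label{eq:triangle}
v_{t_0}+v_{t_1}+v_{l_u}=0,
\end{equation}
which holds in every cycle. Suppose first that $t$ was not created by an extension of $\sigma$. Then it was handed down by $\tau$, as $t_j$, in a Step 4 with $c(t_0)=j$. The check in that stage included $t_0$, $t_1$, and $l_u$. By $(*)$ and \eqref{eq:triangle} we get $c(t_1)=c(t_0)=j$.

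Otherwise, $t$ is the tag $t_1$ created in Step 3 by some $\rho\supseteq\sigma$. This $\rho$ does not reject $z$, so $\tau$ watches it. At the next successful check by $\tau$, the node $\rho$ has not been visited again. Nor has it been initialized, since $t$ is still live. So its tags $t_0$, $t_1$, and $l_u$ all lie in $T$. As before, $c(t_1)=c(t_0)$, and $c(t_0)=j$ by induction. This proves the claim.

Let $L'$ be the finite set of $t\in L$ never owned by an extension of $\sigma$. Every $t\in L_z\setminus L'$ lies in $T$ at some successful check by $\tau$ while its owner extends $\sigma$. If $t$ is a link, then $c(t)=0$, since $t$ survives. Otherwise the claim applies. Thus $c+jb$ vanishes on $L_z\setminus L'$.

Finally, let $J$ be the finite set of variables occurring in the vectors of tags in $L'$. We show that no $v_t$ with $t\in L\setminus L'$ involves a variable from $J$. Consider a visit to $\sigma$ so late that all of $L'$ has been created and $t$ is owned by an extension of $\sigma$. At this moment $v_t\in V_\sigma$. Let $\rho$ be the owner of some $t'\in L'$. If $\rho$ is incomparable with $\sigma$, then $v_{t'}\in V_\rho$. If $\rho\subsetneq\sigma$ is an $\R$-node, then $v_{t'}$ uses only the variables of $\rho$. If $\rho\subsetneq\sigma$ is a $\C$-node, then it is in mid-cycle, so $\rho w\subseteq\sigma$ and $v_{t'}\in V_{\rho0}+V_{\rho1}$. In each case $v_{t'}$ uses no variable of $V_\sigma$, as required.

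Now take any solution of $c+jb$ on $L_z$, and change its value to $0$ on all variables outside $J$. The resulting linear map is computable and is still a solution. This proves (4).
\end{proof}

\section{Complexity of Computable Dimension}
\label{sec:complexity}

We begin with the upper bounds, which come from counting quantifiers as in \cite[Proposition 5.3]{HKMS15}.

\begin{proposition}
\label{prop:upper}
For computable algebraic fields, having computable dimension at most $k$ is $\Pi^0_4$, uniformly in $k\in\omega$. Relative computable categoricity is $\Sigma^0_3$.
\end{proposition}

\begin{proof}
The dimension of $F$ exceeds $k$ if and only if there are $k+1$ indices of copies of $F$, no two of which are computably isomorphic. Being a copy is $\Pi^0_2$ by Lemma \ref{lemma:known}(2), and computable isomorphism is $\Sigma^0_3$. The second assertion holds for arbitrary computable structures \cite{DKLT13}.
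\end{proof}

Our main theorem says that these bounds are the only restrictions, apart from the fact that relative computable categoricity implies dimension $1$.

\begin{theorem}
\label{thm:main}
For $D:\omega\to\{1,2,\ldots,\omega\}$ and $R\subseteq\omega$, the following are equivalent.
\begin{enumerate}
\item There is a uniformly computable sequence of algebraic fields $F_n$ such that $F_n$ has computable dimension $D(n)$, and is relatively computably categorical exactly when $n\in R$.
\item There is such a sequence of purely quadratic fields.
\item The set $\{\la n,k\ra\in\omega^2:D(n)\leq k\}$ is $\Pi^0_4$, the set $R$ is $\Sigma^0_3$, and $D(n)=1$ for all $n\in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper}, only $(3)\Rightarrow(2)$ needs proof. We fix $n$ and build a pattern, uniformly in $n$. The field $F_n$ will be the one given by Proposition \ref{prop:coding}.

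There is a $\emptyset''$-computable relation $\Theta$ such that $D(n)>k$ if and only if $\exists a\forall m\,\Theta(n,k,a,m)$. Call $\la a,l\ra$ \emph{correct for $k$} if $\forall m\,\Theta(n,k,a,m)$ holds and $l$ is least such that $(\forall a'<a)(\exists m<l)\,\neg\Theta(n,k,a',m)$. This condition is $\Pi^0_3$. Exactly one pair is correct for $k$ if $D(n)>k$, and none is correct otherwise. Identify $\omega$ computably with the set of nonempty finite strings of numbers, in such a way that proper initial segments have smaller codes. Let $\sqsubset$ be the proper initial segment relation. Let $Z$ consist of the strings $(w_1,\ldots,w_k)$ in which each $w_i$ is correct for $i$. Then $Z$ is a downward closed $\Pi^0_3$ chain, and
\[ D(n)=1+|Z|. \]
Take $v_t$, $b$, and $L_z$ from Theorem \ref{thm:linear}, and let $V^k$ be the span of $\xi_0,\ldots,\xi_k,v_0,\ldots,v_k$.

Fix also uniformly c.e.\ sets $A_i$ such that $n\in R$ if and only if some $A_i$ is infinite. We may assume that $A_{2i}=\{0\}$ for $i\in\emptyset'$ and that $A_{2i}=\emptyset$ otherwise.

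The plan is to use a second tree, on which each node of length $z$ runs its own copy of the system for $L_z$. Each $z\in Z$ will then contribute one bit to the description of a translate. ``Guard'' boxes will ensure that a given c.e.\ translate needs only finitely many of these bits. The group will act on the bits by unitriangular matrices, so that only the position of the first nonzero bit is an invariant. This leaves $1+|Z|$ classes.

\medskip\noindent\emph{The group.}
The nodes of the new tree are the finite sequences of pairs $(m,o)$, with $m\in\omega$ and $o\in\omega\cup\{\infty\}$. At stage $s$ we visit a chain of nodes of lengths $0,\ldots,s$. The visits to each node are numbered $0,1,2,\ldots$, and $I$ is the set of nodes ever visited. For $p\in I$, let $V^p$ be the union of the $V^k$ for which $p$ has a visit numbered $k$. Write $q\prec p$ if $q\subsetneq p$ and $|q|\sqsubset|p|$, and note that then $V^p\subseteq V^q$. Put $[p]=\{q:q\preceq p\}$ and $Y_p=\F_2^{[p]}$.

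A \emph{row for $p$} is a function on $Y_p\times V^p$ of the form
\begin{equation}
\label{eq:row}
h_p(y,v)=y_p+\sum_{q\prec p}u_{pq}y_q+x_p(v),
\end{equation}
where $u_{pq}\in\F_2$ and $x_p:V^p\to\F_2$ is linear. A family $h=(h_p)_{p\in I}$ of rows acts on each $Y_p\times V^p$ by
\[ (y,v)\longmapsto\Bigl(\bigl(h_q(y\res[q],v)\bigr)_{q\preceq p},\ v\Bigr). \]
These linear maps are unitriangular, and $\prec$ is transitive, so the families form a group $G$ under composition. Define $G_s$ in the same way, using only the visits made by the end of stage $s$. Then $G_s$ is a finite $2$-group, the restriction maps are onto, and $G=\varprojlim G_s$. To compute an element $h$, it suffices to compute $h_p$ on $Y_p\times V^k$ whenever visit $k$ to $p$ occurs.

A \emph{box of $p$ with vector $v$} is a fresh copy of $Y_p\times\{v\}$, with the action just defined. The set $X_s$ will be the union of the boxes created at stage $s$. To \emph{fill} a box is to enumerate all its points into $S$. A box that is never filled is \emph{open}.

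\medskip\noindent\emph{Construction.}
Suppose that a node $p$ of length $e$ receives its visit number $k$ at stage $s$. We do the following.
\begin{enumerate}
\item[1.] Create \emph{main box $k$} of $p$, with vector $v_k$, and put its point $(0,v_k)$ into $S$. This box is filled if and when $k$ is seen to lie outside $L_e$, whether or not $p$ is then being visited.
\item[2.] For each $v\in V^k$, create a \emph{guard box} of $p$ of \emph{generation $k$} with vector $v$, and put its points with $y_p=0$ into $S$. If $k\geq2$, fill the guard boxes of $p$ of generation $k-2$.
\item[3.] Let $m=|A_{e,s}|$. Say that $p$ \emph{passes its test} if, for every previously visited $q$ extending $p(m,\infty)$, with latest visit $k'$, there is a row $r$ on $Y_q\times V^{k'}$ such that
\begin{itemize}
\item for each currently unfilled guard box $B$ of $q$, the set $W_{e,s}\cap B$ is the zero set of $r$ in $B$; and
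\item for each currently unfilled main box $B$ of $q$, the set $W_{e,s}\cap B$ is a single point, at which $r$ vanishes.
\end{itemize}
If so, the outcome is $(m,\infty)$. Otherwise it is $(m,o)$, where $o$ is the number of tests that $p$ has passed so far.
\end{enumerate}
This defines a pattern.

\medskip\noindent\emph{Verification.}
A visited extension of $p(m,o)$ is \emph{abandoned} once $|A_{|p|,s}|>m$, or once $o$ is finite and $p$ has passed more than $o$ tests. We can recognize this event when it occurs, and the node is never visited afterward.

Let $P$ be the set of nodes visited infinitely often, and let $p\in P$. If $A_{|p|}$ is infinite, then every visited proper extension of $p$ is eventually abandoned. If $|A_{|p|}|=m<\omega$, then $p$ has exactly one successor $p^+\in P$. This is $p(m,\infty)$ if and only if $p$ passes infinitely many tests. Every other visited successor is eventually abandoned, except possibly $p(m,\infty)$, which in that case has only finitely many visited extensions. So $P$ is a path, and it is finite exactly when $n\in R$. By induction along $P$ we also get the following.
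\begin{enumerate}
\item[$(\dagger)$] For each $p\in P$, all but finitely many nodes in $I$ extend $p$ or are eventually abandoned. If $P$ is finite, all but finitely many are eventually abandoned.
\end{enumerate}
A node in $P$ has no open guard boxes. For a node in $I\setminus P$, the guard boxes of the last generation are open.

Put $P_Z=\{p\in P:|p|\in Z\}$. This is a chain under $\prec$, and $|P_Z|=|Z|$, since $Z$ is empty when $P$ is finite. Let $\Lambda$ be the set of functions $\lambda:I\to\F_2$ whose support is a finite subset of $P_Z$. Choose a solution $\beta_z$ of $b$ on each $L_z$. For $\lambda\in\Lambda$, let $S^\lambda$ be the image of $S$ under the element with rows $y_p+\lambda_p\beta_{|p|}(v)$. Since the sets $L_z$ are nested, $S^\lambda$ meets an open main box $t$ of $p$ in the single point $(b(t)\,\lambda\res[p],v_t)$. On an open guard box of $p$ it agrees with $S$, because then $\lambda_p=0$. It contains every filled box. Hence $S^\lambda$ is a c.e.\ translate, and $S^0=S$.

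Given a translate $C$ and $\epsilon\in\F_2$, say that a row for $p$ \emph{fits $C$ with value $\epsilon$} if it equals $0$ on $C\cap B$ for every open guard box $B$ of $p$, and equals $\epsilon b(t)$ on $C\cap B$ whenever $B$ is an open main box of $p$ with number $t$. The next lemma allows us to choose rows independently of each other.

\begin{lemma}
\label{lemma:fit}
For a translate $C$, an element $h\in G$, and $\lambda\in\Lambda$, we have $hC=S^\lambda$ if and only if each $h_p$ fits $C$ with value $\lambda_p$.
\end{lemma}

\begin{proof}
Necessity follows from the description of $S^\lambda$. For sufficiency, note that all translates meet a given box in the same number of points. This settles the filled boxes and the open guard boxes. Suppose that main box $t$ of $p$ is open, and let $(y,v_t)$ be its point in $C$. For $q\prec p$, main box $t$ of $q$ exists, and it is open because $L_{|p|}\subseteq L_{|q|}$. Its point in $C$ is $(y\res[q],v_t)$, since this compatibility holds for $S$ and is preserved by $G$. So $h_q(y\res[q],v_t)=\lambda_qb(t)$ for all $q\preceq p$, as required.
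\end{proof}

\begin{lemma}
\label{lemma:all}
Every c.e.\ translate $C$ is equivalent to some $S^\lambda$ with $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $g\in G$ with $gC=S$. Each $g_q$ fits $C$ with value $0$. We give three ways of computing a fitting row $h_q$.

(i) Suppose that $q$ is eventually abandoned. Wait until this happens, and let $k$ be the number of its last visit. In each guard box of $q$ of generation $k$, the set $C$ is the zero set of $g_q$, which is half of the box. Enumerate $C$ until half of each of these boxes has appeared. This determines $g_q$, and we set $h_q=g_q$.

(ii) Suppose that $P$ is infinite. Write $C=W_e$, and let $p\in P$ have length $e$ and $m=|A_e|$. If $p$ passed only finitely many tests, the extensions of $p(m,\infty)$ would have only finitely many boxes. Eventually all the unfilled ones would be open, and $W_{e,s}$ would agree with $C$ on them. The rows of $g$ would then let $p$ pass again. So $p$ passes infinitely many tests, and $p^+=p(m,\infty)$.

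Let $q\in I$ extend $p^+$. For each visit $k$ to $q$, let $r^k$ be the row for $q$ found at the next test that $p$ passes. This test precedes visit $k+1$, if there is one. In that case generation $k$ is unfilled at the tests defining both $r^k$ and $r^{k+1}$. In each box of that generation, the zero sets of the two rows are nested and have the same size, so they are equal. Thus $r^{k+1}$ extends $r^k$, and we set $h_q=\bigcup_kr^k$. If $B$ is an open box created at visit $k$, then the test defining $r^k$ saw $|S\cap B|$ points of $C\cap B$, and hence all of them. So $h_q$ fits $C$ with value $0$.

(iii) Use (ii) where it applies, and (i) for the other abandoned nodes. By $(\dagger)$, only finitely many $q\in I$ remain, and we treat these nonuniformly. If $q\notin P$, then $g_q$ is a finite object, and we use it. If $q\in P\setminus P_Z$, then $q$ has only finitely many open boxes, by Theorem \ref{thm:linear}(2). In $g_q$, replace $x_q$ by a computable linear map that agrees with it on the vectors of those boxes. In both cases the row fits with value $0$.

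Now suppose $q\in P_Z$. Let $(y^t,v_t)$ be the first point of main box $t$ of $q$ to be enumerated into $C$, and put $c(t)=g_q(y^t,0)$. This is a total computable function, since it uses only the finitely many coefficients $u_{qq'}$ of $g_q$. The linear map $x_q$ of $g_q$ solves $c$ on $L_{|q|}$. By Theorem \ref{thm:linear}(4), there are $\lambda_q\in\F_2$ and a computable solution $x'$ of $c+\lambda_qb$ on $L_{|q|}$. Then $h_q(y,v)=g_q(y,0)+x'(v)$ fits $C$ with value $\lambda_q$.

Set $\lambda_q=0$ for all other $q$. Then $\lambda\in\Lambda$, the element $h$ is computable, and $hC=S^\lambda$ by Lemma \ref{lemma:fit}.
\end{proof}

\begin{lemma}
\label{lemma:count}
For $\lambda,\mu\in\Lambda$, the translates $S^\lambda$ and $S^\mu$ are equivalent if and only if $\lambda=\mu=0$ or their supports have the same $\prec$-least element.
\end{lemma}

\begin{proof}
Suppose that $h$ is computable, with rows as in \eqref{eq:row}, and that $hS^\lambda=S^\mu$. For $p\in P_Z$ and $t\in L_{|p|}$, Lemma \ref{lemma:fit} gives
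\[ x_p(v_t)=\Bigl(\mu_p+\lambda_p+\sum_{q\prec p}u_{pq}\lambda_q\Bigr)b(t). \]
Here $x_p$ is computable on $V^p=V$. By Theorem \ref{thm:linear}(3), the coefficient of $b(t)$ must be $0$. So $\mu_p=\lambda_p$ whenever $\lambda_q=0$ for all $q\prec p$, and the stated condition follows.

Conversely, suppose that both supports have least element $q$. Take $h_p=y_p+y_q$ for the finitely many $p$ with $\lambda_p\neq\mu_p$, and $h_p=y_p$ for all other $p$. The former nodes satisfy $q\prec p$ and have no open guard boxes. So $h$ is a computable element of $G$, and $hS^\lambda=S^\mu$ by Lemma \ref{lemma:fit}.
\end{proof}

By these lemmas and Proposition \ref{prop:coding}(1), the computable dimension of $F_n$ is $1+|P_Z|=D(n)$.

It remains to consider relative computable categoricity. If $n\in R$, then $P$ is finite and $P_Z$ is empty. The proof of Lemma \ref{lemma:all} then uses only (i) and the first paragraph of (iii). These apply to any translate $C$, and they compute an $h$ with $hC=S$ from any enumeration of $C$. So $F_n$ is relatively computably categorical, by Proposition \ref{prop:coding}(2).

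If $n\notin R$, then $P$ has exactly one node of each length. Its entries record the sizes of the sets $A_i$, so $P$ computes $\emptyset'$ and cannot be c.e. We claim that a node $p\in I$ lies in $P$ if and only if some $h$ with $hS=S$ has $x_p(\xi_0)=1$. If $p\notin P$, then an open guard box with vector $\xi_0$ forces $x_p(\xi_0)=0$. If $p\in P$, let $x_p(v)$ be the coefficient of $\xi_0$ in $v$, let $h_p=y_p+x_p(v)$, and let $h_q=y_q$ for $q\neq p$. No $v_t$ involves $\xi_0$, so $hS=S$ by Lemma \ref{lemma:fit}. This proves the claim. By Proposition \ref{prop:coding}(3), $F_n$ is not relatively computably categorical.
\end{proof}

\begin{corollary}
\label{cor:index}
The following hold for the index sets of computable algebraic fields, under many-one reducibility. In each case the reduction can be chosen to produce only purely quadratic fields.
\begin{enumerate}
\item For $1\leq k<\omega$, having computable dimension at most $k$ is $\Pi^0_4$-complete. So is being computably categorical but not relatively computably categorical.
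\item For $2\leq k<\omega$, having computable dimension exactly $k$ is complete for differences of two $\Sigma^0_4$ sets.
\item Having finite computable dimension is $\Sigma^0_5$-complete, and having computable dimension $\omega$ is $\Pi^0_5$-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds follow from Proposition \ref{prop:upper} and Lemma \ref{lemma:known}(2). For hardness we apply Theorem \ref{thm:main} with $R=\emptyset$. For (1), let $D$ equal $1$ on a given $\Pi^0_4$ set and $\omega$ elsewhere. For (2), given $\Sigma^0_4$ sets $A$ and $B$, let $D$ equal $1$ outside $A$, equal $k$ on $A\setminus B$, and equal $k+1$ on $A\cap B$. For (3), write a given $\Pi^0_5$ set as $\{n:\forall i\,A(n,i)\}$, where $A$ is $\Sigma^0_4$. Define $D$ by letting $D(n)>k$ if and only if $(\forall i<k)\,A(n,i)$.
\end{proof}

\section{Finite-Branching Trees}
\label{sec:trees}

A \emph{tree} here is a structure isomorphic to a subtree of $\omega^{<\omega}$, with a constant for the root and with the predecessor function. We write $T^x$ for the subtree with root $x$, and $T_{\leq l}$ for the set of nodes of level at most $l$. In a finite-branching tree all levels are finite, so an embedding between two isomorphic such trees is onto. K\"onig's Lemma gives two further facts about finite-branching trees. First, $T\cong T'$ whenever $T_{\leq l}\cong T'_{\leq l}$ for all $l$. Second, a node fixed by every automorphism of $T$ is fixed by every automorphism of $T_{\leq l}$, for all large $l$.

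\begin{theorem}
\label{thm:trees}
Every computable finite-branching tree has computable dimension $1$ or $\omega$.
\end{theorem}

\begin{proof}
Suppose not. Let $d$ be the least finite dimension greater than $1$ that occurs, and let $T$ have dimension $d$. We first show that the failure of categoricity is concentrated along one path.

Sort the subtrees at the successors of the root into isomorphism types, with multiplicities $m_i$ and computable dimensions $d_i$. Two computable copies of $T$ are computably isomorphic exactly when these finitely many subtrees can be paired off by computable isomorphisms. Moreover, any computable copies of the subtrees can be assembled into a computable copy of $T$. So each $d_i$ is finite, and counting multisets gives
\[ d=\prod_i\binom{d_i+m_i-1}{m_i}. \]
By minimality, each $d_i$ is $1$ or $d$. Hence exactly one successor of the root has a subtree of dimension $d$, and the subtrees at the other successors are computably categorical. Repeating the argument within that subtree, we obtain a path $p_0,p_1,\ldots$ fixed by all automorphisms. We use the same names for the corresponding nodes in any copy. Only finitely many subtrees branch off the path below $p_r$, and all of them are computably categorical. Therefore:
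\begin{enumerate}
\item[$(\ddagger)$] Computable copies $C$ and $C'$ of $T$ are computably isomorphic whenever, for some $r$, their subtrees at $p_r$ are computably isomorphic.
\end{enumerate}

Let $E_1,\ldots,E_d$ represent the computable copies of $T$, with domain $\omega$, and put $A=E_1$ and $B=E_2$. By searching, we find computable increasing sequences of finite subtrees $A_s$ and $B_s$, with unions $A$ and $B$, and isomorphisms $f_s:A_s\to B_s$. The searches succeed because $A\cong B$. We now have two embeddings of $A_s$ into $A_{s+1}$: the inclusion $a_s$, and the map $b_s=f_{s+1}^{-1}f_s$.

These embeddings can be mixed level by level. Suppose that one of the two has been assigned to each level. If $a_s(x)=b_s(x)$, let $c_s(x)$ be this common value. Otherwise, find the lowest node on the path from the root to $x$ at which $a_s$ and $b_s$ differ, and apply to $x$ the embedding assigned to the level of that node. For every $x$, the map $c_s$ agrees with a single one of $a_s$ and $b_s$ on $x$ and all its immediate successors. So $c_s$ preserves predecessors and is injective on siblings, which makes it an embedding.

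We build a computable tree $C=\bigcup_sC_s$, with isomorphisms $g_s:C_s\to A_s$, beginning with a copy $C_0$ of $A_0$. Number the pairs $\la e,i\ra$, with $1\leq i\leq d$, by $k\in\omega$. We say that $k=\la e,i\ra$ \emph{prefers} $B$ and the maps $b_s$ if $i=1$, and prefers $A$ and the maps $a_s$ otherwise. Thus the copy preferred by $k$ is not computably isomorphic to $E_i$. Let $r_k(s)$ be the greatest $t\leq s$ such that $\varphi_{e,s}$ embeds $C_t$ into $E_i$, or $0$ if there is none. This is nondecreasing in $s$. At stage $s$, assign to each level $l$ the map preferred by the least $k\leq s$ with $r_k(s)\geq l$, or $a_s$ if there is no such $k$. Form $c_s$ as above. Then extend $C_s$ to $C_{s+1}$, using the least unused numbers, so that $c_sg_s$ extends to an isomorphism $g_{s+1}:C_{s+1}\to A_{s+1}$.

For each $l$, the part of $A_s$ of level at most $l$ eventually stabilizes. So the same is true of $C_s$, and $C_{\leq l}\cong A_{\leq l}$. Hence $C\cong T$. It follows that $C$ is computably isomorphic to some $E_i$, and so some $r_k$ is unbounded. Take the least such $k=\la e,i\ra$. Then $\varphi_e$ embeds $C$ into $E_i$, and is therefore an isomorphism. Let $r$ bound all $r_{k'}(s)$ with $k'<k$.

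Choose $l\geq r$ such that every automorphism of $T_{\leq l}$ fixes $p_r$. Choose $s_0\geq k$ so large that $A_{s_0}$, $B_{s_0}$, and $C_{s_0}$ contain all nodes of level at most $l$ in their respective trees. For $s\geq s_0$, each of $f_s$, $g_s$, $a_s$, and $b_s$ sends $p_r$ to $p_r$.

Given $x\in C^{p_r}$, compute a stage $s_x\geq s_0$ at which $x\in C_{s_x}$ and $r_k(s_x)$ is at least the level of $x$. Let $s\geq s_x$. Any disagreement between $a_s$ and $b_s$ on the path to $g_s(x)$ begins at a level greater than $r$ and at most $r_k(s)$. The assignment at that level is made by $k$. So $c_s$ agrees at $g_s(x)$ with the map that $k$ prefers. If $k$ prefers $A$, this says that $g_s(x)$ is constant for $s\geq s_x$. If $k$ prefers $B$, it says that $f_sg_s(x)$ is constant for $s\geq s_x$.

The constant values define a computable embedding of $C^{p_r}$ into the subtree at $p_r$ of the preferred copy, and this embedding is onto. By $(\ddagger)$, $C$ is computably isomorphic to the preferred copy. But $C$ is also computably isomorphic to $E_i$, a contradiction.
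\end{proof}

\section{Conclusions and Questions}
\label{sec:conc}

It was observed in \cite{HKMS15} that no criterion for computable categoricity of algebraic fields can be arithmetically simpler than the definition. Corollary \ref{cor:index} shows that the same holds for every value of the computable dimension. Theorem \ref{thm:main} shows further that a promise about the dimension does not help. For any $1\leq k<l\leq\omega$, it is $\Pi^0_4$-hard to recognize dimension $k$ among purely quadratic fields known to have dimension $k$ or $l$.

These results do not supply the structural characterization of computable categoricity sought in \cite{HKMS15}, and that problem remains. The contrast with trees suggests a more specific one. Theorem \ref{thm:trees} rests on the fact that disjoint subtrees can be mapped independently of each other. In a field, a tag on $u+\iota u$ can tie together two otherwise unrelated choices. Which conditions on the Galois group of the normal closure rule out enough of these ties to force dimension $1$ or $\omega$? We have also made no attempt to bound the degrees of the generators of our fields. Does Theorem \ref{thm:main} remain true for fields generated by elements of some fixed bounded degree over $\Q$?

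\end{document}
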